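\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\dx}{\text{\rm d}x}
\newcommand{\dmu}{\text{\rm d}\mu}
\newcommand{\ov}{\overline}
\newcommand{\re}{{\rm Re}\,}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Newton interpolation and pair correlation]{Newton interpolation and the extremal problem \\ for the pair correlation of zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carneiro, Chandee, Littmann and Milinovich found the optimal majorants and minorants of exponential type for the characteristic function of $[-\beta,\beta]$ in a de Branges metric, and used them to bound the pair correlation of the zeros of the Riemann zeta-function. We give a short proof of their theorem, including uniqueness. Each extremal function is a canonical product times an interpolation polynomial in $z^2$, and the required inequalities are read off from Newton's formula for all $\beta>0$ at once. The interpolation theorems of Holt--Vaaler and Littmann are not needed, nor is any Hilbert space theory, and one hypothesis of the theorem can be dropped. The passage to the pair correlation measure is reduced to an algebraic identity.
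\end{abstract}

\maketitle

\section{Introduction}

Assume the Riemann hypothesis (RH), and let $\gamma,\gamma'$ run over the ordinates of the nontrivial zeros of $\zeta(s)$, repeated according to multiplicity. Write $N(T)$ for the number of ordinates in $(0,T]$, and $N(T,\beta)$ for the number of pairs of them with $0<\gamma'-\gamma\le 2\pi\beta/\log T$. Montgomery \cite{M} conjectured that, for fixed $\beta>0$,
\begin{equation*}
\lim_{T\to\infty}\frac{N(T,\beta)}{N(T)}=\int_0^\beta \dmu(x),\qquad\text{where}\quad \dmu(x)=\left\{1-\Big(\frac{\sin \pi x}{\pi x}\Big)^2\right\}\dx .
\end{equation*}

\subsection{Montgomery's formula and one-sided approximation}
Call a function \emph{admissible} if it is entire, of exponential type at most $2\pi$, and integrable on $\R$. Under RH, every admissible $R$ satisfies Montgomery's formula \cite{M, GM} (for this form see the appendix of \cite{G}):
\begin{equation}\label{Mont}
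\lim_{T\to\infty}\frac1{N(T)}\sum_{0<\gamma,\gamma'\le T}R\Big((\gamma'-\gamma)\tfrac{\log T}{2\pi}\Big)\frac{4}{4+(\gamma'-\gamma)^2}=R(0)+M(R),\qquad M(R):=\int_{-\infty}^\infty R\,\dmu .
\end{equation}
Gallagher \cite{G} bounded $N(T,\beta)$ by inserting majorants and minorants of $\chi_{[-\beta,\beta]}$ in \eqref{Mont}. This raises the question of which majorant minimizes $M$ and which minorant maximizes it. The answer, in the wider setting of de Branges spaces, is the main theorem of Carneiro, Chandee, Littmann and Milinovich \cite[Theorem 5]{CCLM}. The purpose of this paper is to prove that theorem more simply.

\subsection{The extremal problem in de Branges spaces}

\subsubsection{Hermite-Biehler functions}
For $F$ entire, put $F^*(z)=\ov{F(\ov z)}$ and let $\tau(F)$ be the exponential type of $F$. We call $F$ \emph{real entire} if $F=F^*$. An analytic function $F$ on the upper half-plane $\C^+$ is of \emph{bounded type} if it is a ratio of bounded analytic functions there, and then $v(F)=\limsup_{y\to\infty}y^{-1}\log|F(iy)|$ is its \emph{mean type}.

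Let $E$ be a \emph{Hermite-Biehler function}, that is, an entire function with $|E^*|<|E|$ on $\C^+$. We assume:
\begin{enumerate}
\item[(P1)] $E$ is of bounded type in $\C^+$;
\item[(P2)] $E(x)\neq0$ for $x\in\R$;
\item[(P3)] $E(iy)\in\R$ for $y\in\R$.
\end{enumerate}
Write $E=A-iB$ with $A$ and $B$ real entire. By (P3), $A$ is even and $B$ is odd. Set
\begin{equation*}
K(w,z)=\frac{B(z)A(\ov w)-A(z)B(\ov w)}{\pi(z-\ov w)},\qquad\text{so that}\quad \pi K(x,x)=B'(x)A(x)-A'(x)B(x)\quad(x\in\R).
\end{equation*}
This is the reproducing kernel of the de Branges space $\mathcal H(E)$ \cite{B}, but we use only the formula.

\subsubsection{The main theorem}
Fix $\beta>0$. A \emph{majorant} (respectively \emph{minorant}) is a real entire function $R$ with $\tau(R)\le2\tau(E)$ such that $R\ge\chi_{[-\beta,\beta]}$ (respectively $R\le\chi_{[-\beta,\beta]}$) on $\R$. By continuity, majorants have $R(\pm\beta)\ge1$ and minorants have $R(\pm\beta)\le0$, however the characteristic function is normalized at its jumps. Put
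\begin{equation*}
M_E(R)=\int_{-\infty}^\infty \frac{R(x)}{|E(x)|^{2}}\,\dx,\qquad
\varLambda_E^+(\beta)=\inf_{\text{majorants}}M_E(R),\qquad \varLambda_E^-(\beta)=\sup_{\text{minorants}}M_E(R).
\end{equation*}
If $A(\beta)B(\beta)\ne0$, let $\gamma_\beta$ be whichever of $\beta B(\beta)/A(\beta)$ and $-\beta A(\beta)/B(\beta)$ is positive. Then $E_\beta(z)=(\gamma_\beta-iz)E(z)$ is a Hermite-Biehler function with companions
\begin{equation*}
A_\beta(z)=\gamma_\beta A(z)-zB(z),\qquad B_\beta(z)=zA(z)+\gamma_\beta B(z),
\end{equation*}
and we denote its kernel by $K_\beta$. Define a function $S$ and a weight $\lambda$ as follows:
\begin{equation*}
\begin{array}{llll}
\text{(i)}& \text{if } A(\beta)=0, & S=A, & \lambda(\xi)=1/K(\xi,\xi);\\[2pt]
\text{(ii)}& \text{if } B(\beta)=0, & S=B, & \lambda(\xi)=1/K(\xi,\xi);\\[2pt]
\text{(iii)}& \text{if } A(\beta)B(\beta)>0, & S=A_\beta, & \lambda(\xi)=(\xi^2+\gamma_\beta^2)/K_\beta(\xi,\xi);\\[2pt]
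\text{(iv)}& \text{if } A(\beta)B(\beta)<0, & S=B_\beta, & \lambda(\xi)=(\xi^2+\gamma_\beta^2)/K_\beta(\xi,\xi).
\end{array}
\end{equation*}
In every case $S$ is even or odd, $\tau(S)\le\tau(E)$, and $S(\pm\beta)=0$. Let $\ZZ$ be the set of zeros of $S$.

\begin{theorem}[cf. {\cite[Theorem 5]{CCLM}}]\label{main}
Let $E$ be a Hermite-Biehler function satisfying {\rm (P1) - (P3)}. For every $\beta>0$,
\begin{equation*}
\varLambda_E^+(\beta)=\sum_{\xi\in\ZZ,\ |\xi|\le\beta}\lambda(\xi)\qquad\text{and}\qquad \varLambda_E^-(\beta)=\sum_{\xi\in\ZZ,\ |\xi|<\beta}\lambda(\xi).
\end{equation*}
These finite values are attained by a majorant $R^+$ and a minorant $R^-$. On $\ZZ$, every extremal majorant equals $\chi_{[-\beta,\beta]}$ and every extremal minorant equals $\chi_{(-\beta,\beta)}$. In cases {\rm (iii)} and {\rm (iv)} the extremal functions are unique.
\end{theorem}

\noindent{\sc Remark.} In \cite{CCLM} the cases are described through the nonnegative zeros $0=b_0<a_1<b_1<\cdots$ of $B$ and $A$. Case (iii) is $b_k<\beta<a_{k+1}$ and case (iv) is $a_k<\beta<b_k$. The theorem is stated there with a further hypothesis (P4), namely $A,B\notin\mathcal H(E)$, which our proof does not use.

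\subsubsection{The two-delta problem}
Let $\varDelta_E(\beta)$ be the infimum of $M_E(F)$ over the entire $F$ with $\tau(F)\le2\tau(E)$, $F\ge0$ on $\R$ and $F(\pm\beta)\ge1$. In \cite{CCLM} this problem is solved first, and uniqueness in Theorem \ref{main} is deduced from it. Here its value is a by-product.

\begin{corollary}[cf. {\cite[Theorem 4]{CCLM}}]\label{twodelta}
Under the hypotheses of Theorem \ref{main},
\begin{equation*}
\varDelta_E(\beta)=\varLambda_E^+(\beta)-\varLambda_E^-(\beta)=\frac{2}{K(\beta,\beta)+|K(\beta,-\beta)|}.
\end{equation*}
\end{corollary}

\subsection{Bounds for the pair correlation}
Put $q=2^{-1/2}\tan(2^{-1/2})=0.604\ldots$ and $\kappa=1/(2-2q)>0$, and define the entire functions
\begin{equation}\label{Epc}
\varphi(z)=\frac{\pi z\sin\pi z-q\cos\pi z}{\pi^2z^2-\frac12},\qquad E(z)=\cos\pi z+(\kappa-i\pi z)\,\varphi(z).
\end{equation}

\begin{theorem}\label{pc}
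The function $E$ in \eqref{Epc} is a Hermite-Biehler function satisfying {\rm (P1) - (P3)}, with $\tau(E)=\pi$, and $M(R)=M_E(R)$ for all admissible $R$. For this $E$, the functions $R^\pm$ of Theorem \ref{main} are admissible and optimize $M$ among admissible majorants and minorants.
\end{theorem}

Let $N^*(T)$ be the number of pairs $0<\gamma,\gamma'\le T$ with $\gamma=\gamma'$.

\begin{corollary}[cf. \cite{G, CCLM}]\label{zeta}
Assume RH and let $E$ be given by \eqref{Epc}. For every $\beta>0$,
\begin{equation*}
\tfrac12\varLambda_E^-(\beta)\le\liminf_{T\to\infty}\frac{N(T,\beta)}{N(T)}\le\limsup_{T\to\infty}\frac{N(T,\beta)}{N(T)}\le\tfrac12\varLambda_E^+(\beta),
\end{equation*}
where for the first inequality we also assume that $N^*(T)\sim N(T)$.
\end{corollary}

\subsection{Related results}
For $E(z)=e^{-i\pi z}$ the extremal problem was solved by Beurling and Selberg when $2\beta\in\N$ (see \cite{V}), by Donoho and Logan \cite{DL} when $\beta<\frac12$, and by Littmann \cite{Lit} in general. Gon\c{c}alves \cite{Go} applied the theorem of \cite{CCLM} to minorants of Euclidean balls.

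The proof in \cite{CCLM}, the only earlier one we know for general $E$, obtains $R^\pm$ in three different ways. It quotes Holt and Vaaler \cite[Theorem 15]{HV} in cases (i) and (ii), argues directly when $\beta<a_1$, and quotes Littmann \cite[Theorem 3.14]{Lit} otherwise. The quoted theorems carry the main difficulty. They belong to an interpolation theory in which the reciprocal of a Laguerre-P\'olya function is written as a Laplace transform and the signs of the resulting kernel and its derivatives are analyzed (see also \cite[Section 2]{LS}). Optimality then rests on a factorization $F=UU^*$ and on de Branges' orthogonal bases, and uniqueness on the classification of the two-delta extremals.

In Section \ref{Sec2} we replace all three constructions by one lemma on polynomial interpolation. In Section \ref{Sec3} we obtain optimality and uniqueness from classical function theory. In Section \ref{Sec4} we check Theorem \ref{pc} by direct computation. The corresponding step in \cite{CCLM} uses an uncertainty principle, an integral equation for the reproducing kernel, and de Branges' axiomatic characterization of his spaces.

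Several ideas below are borrowed. The nodes, the function $E_\beta$, and the use of a quadrature formula to certify optimality are taken from \cite{Lit, CCLM}. We found \eqref{Epc} by rearranging the kernel in \cite[Theorem 3]{CCLM}. Hermite interpolation of a step function at quadrature nodes is the classical method of Markov and Stieltjes \cite[\S3.41]{Sz}. The positivity properties of interpolants of absolutely monotone functions are familiar from the work of Cohn and Kumar \cite{CK}, and the variable $z^2$ is used for Gaussians in \cite{CL}. The limit in Lemma \ref{quad} is the usual construction of a Clark measure \cite{Cl}. What we add is the observation that it suffices to interpolate the reciprocal of the product over the \emph{outer} nodes at the finitely many \emph{inner} nodes, together with the arguments that remove (P4). We do not revisit the results of \cite{CCLM} on Selberg's functions, small gaps, or Dirichlet $L$-functions.

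\section{Majorants and minorants via Newton's formula}\label{Sec2}

\subsection{An interpolation lemma}
Recall that a divided difference $f[t_0,\dots,t_k]$ of a smooth real function on an interval, with repeated points allowed, equals $f^{(k)}(t)/k!$ for some $t$ in that interval.

\begin{lemma}\label{newton}
Let $b>0$, and let $G(u)=\prod_j(1-u/\sigma_j)$ be an empty, finite or infinite product with $\sigma_j\ge b$ and $\sum_j1/\sigma_j<\infty$. Let $W(u)=(u-t_1)\cdots(u-t_n)$, where $t_k\le b$ and $G(t_k)\ne0$. Let $P$ be the polynomial of degree less than $n$ that interpolates $1/G$ at the zeros of $W$, with multiplicity {\rm(}so $P=0$ if $n=0${\rm)}. Then
\begin{enumerate}
\item[(a)] $P(u)\ge0$ for $u\ge b$;
\item[(b)] $1-P(u)G(u)=W(u)Q(u)$ with $Q(u)\ge0$, for $u<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The interval $I=(-\infty,\min_j\sigma_j)$, understood as $\R$ if $G=1$, contains $(-\infty,b)$ and every $t_k$. On $I$, each function $(1-u/\sigma_j)^{-1}$ is positive together with all its derivatives. By the Leibniz rule and the locally uniform convergence of the product in $\C$, the function $f=1/G$ satisfies $f^{(k)}\ge0$ on $I$ for all $k\ge 0$. Hence all divided differences of $f$ on $I$ are nonnegative. Both claims now follow from Newton's formula:
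\begin{equation*}
P(u)=\sum_{k=1}^{n}f[t_1,\dots,t_k]\prod_{j<k}(u-t_j),\qquad 1-P(u)G(u)=W(u)\,G(u)\,f[t_1,\dots,t_n,u].\qedhere
\end{equation*}
\end{proof}

\subsection{The construction}

\begin{proposition}\label{construct}
Let $S$ be an even or odd real entire function of exponential type whose zeros are real and simple. Let $\ZZ$ be its zero set and let $0<\beta\in\ZZ$. There are real entire functions $R^\pm$ such that $R^-\le\chi_{[-\beta,\beta]}\le R^+$ on $\R$,
\begin{equation}\label{interp}
R^+=\chi_{[-\beta,\beta]}\quad\text{and}\quad R^-=\chi_{(-\beta,\beta)}\quad\text{on }\ZZ,
\end{equation}
and
\begin{equation}\label{growth}
|R^\pm(z)|\ll|S(z)|^2\,|z|^{-4}\quad\text{for large }|z|.
\end{equation}
\end{proposition}

\begin{proof}
Put $u=z^2$ and $b=\beta^2$. Since $S(z)^2$ is an entire function of $u$ of order at most $\frac12$, Hadamard's theorem gives, for a constant $c\neq0$,
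\begin{equation}\label{hadamard}
S(z)^2=c\,W(u)\,(u-b)^2\,G(u),\qquad W(u)=\prod_{\xi\in\ZZ,\ |\xi|<\beta}(u-\xi^2),\qquad G(u)=\prod_{\xi\in\ZZ,\ |\xi|>\beta}\Big(1-\frac u{\xi^2}\Big).
\end{equation}
Every factor with $\xi\ne0$ occurs twice, so $W\ge0$ and $G\ge0$ on $[0,\infty)$. Apply Lemma \ref{newton} to the two pairs
\begin{equation*}
(W_+,G_+)=\big((u-b)W,\ G\big)\qquad\text{and}\qquad(W_-,G_-)=\big(W,\ (1-u/b)\,G\big).
\end{equation*}
Call the resulting polynomials $P_\pm$, and define
\begin{equation*}
R^\pm(z)=P_\pm(z^2)\,G_\pm(z^2).
\end{equation*}

For $0\le u<b$ we have $W_+\le0\le W_-$, so (b) gives $R^-(x)\le1\le R^+(x)$ for $|x|<\beta$. For $u>b$ we have $G_-\le0\le G_+$, so (a) gives $R^-(x)\le0\le R^+(x)$ for $|x|>\beta$. The product $P_\pm G_\pm$ equals $1$ at the zeros of $W_\pm$ and $0$ at the zeros of $G_\pm$. This is \eqref{interp}, and it covers $x=\pm\beta$. Finally, $\deg P_\pm<\deg W_\pm$, so by \eqref{hadamard} the quotient $R^\pm/S^2$ is a rational function of $u$ that is $O(|u|^{-2})$ at infinity.
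\end{proof}

\noindent{\sc Remark.} For $S(z)=\sin\pi z$ and $\beta=1$ we get $W=u$ and $P_-=1$, hence the well-known minorant $R^-(z)=(\sin\pi z/\pi z)^2/(1-z^2)$. If $S$ has no zero in $(-\beta,\beta)$, we get $R^-=0$ and $R^+(z)=G(z^2)/G(\beta^2)$, which are the functions used in \cite{CCLM} for $\beta<a_1$.

\section{Quadrature and optimality}\label{Sec3}

Throughout this section $E$ satisfies (P1) - (P3), and $S$, $\ZZ$, $\lambda$ are as in Theorem \ref{main}.

\subsection{Preliminary lemmas}
We use three textbook facts about functions that are not identically zero.
\begin{enumerate}
\item[(F1)] (Krein; see \cite[Theorems 6.17 and 6.18]{RR}.) For $F$ entire, $F$ and $F^*$ are both of bounded type in $\C^+$ if and only if $F$ has exponential type and $\int_\R(1+x^2)^{-1}\log^+|F(x)|\,\dx<\infty$. In that case $\tau(F)=\max\{v(F),v(F^*)\}$.
\item[(F2)] (Nevanlinna factorization; see \cite[Theorems 9 and 10]{B}.) Mean type is additive on products. If $h$ is analytic on $\ov{\C^+}$ and of bounded type with $v(h)\le0$, then $\log|h|$ is at most the Poisson integral of its boundary values.
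\item[(F3)] (See \cite[Chapter 11]{Du}.) A function $h$ in the Hardy space $H^1(\C^+)$ is the Cauchy integral of its boundary values, and $\int_\R h\,\dx=0$.
\end{enumerate}

\begin{lemma}\label{hardy}
Let $F$ be entire with $\tau(F)\le2\tau(E)$, and suppose that $h=F/E^2$ is integrable on $\R$. Then $h$ is of bounded type in $\C^+$, $h(iy)=o(1/y)$ as $y\to+\infty$, and $\int_\R h\psi\,\dx=0$ for every $\psi$ that is bounded and analytic on $\ov{\C^+}$.
\end{lemma}

\begin{proof}
We may assume $F\not\equiv0$. Since $|E^*/E|<1$ on $\C^+$, (F1) applies to $E$ and $\tau(E)=v(E)$. Since $\log^+|F|\le|h|+2\log^+|E|$ on $\R$, it also applies to $F$. So $h$ is of bounded type and $v(h)=v(F)-2v(E)\le0$. By (F2) and Jensen's inequality, $|h|$ is at most the Poisson integral of its boundary values. Hence $h$ and $h\psi$ lie in $H^1(\C^+)$, and (F3) gives $\int_\R h\psi\,\dx=0$. Dominated convergence in Cauchy's formula gives $2\pi y\,h(iy)\to\int_\R h\,\dx=0$.
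\end{proof}

To treat the four cases together, put $\ell(z)=1$ in cases (i), (ii) and $\ell(z)=\gamma_\beta-iz$ in cases (iii), (iv). Put $\epsilon=-1$ in cases (i), (iii) and $\epsilon=1$ in cases (ii), (iv). Define
\begin{equation}\label{Theta}
\Theta=\epsilon\,\frac{\ell^*E^*}{\ell E},\qquad\text{so that}\qquad S^2=-\frac{\epsilon}{4}\,\ell^2E^2\,(1-\Theta)^2 .
\end{equation}
The function $\Theta$ is analytic on $\ov{\C^+}$, with $|\Theta|<1$ on $\C^+$ and $\Theta=e^{i\theta}$ on $\R$ for a real analytic phase $\theta$. Near a real point, the analytic continuation of $\theta$ has positive imaginary part above the axis, and this forces $\theta'>0$. Hence the zeros of $S$ are real and simple, and $\ZZ=\{\xi\in\R:\theta(\xi)\in2\pi\Z\}$. Logarithmic differentiation gives $\theta'(x)=2\pi K(x,x)/|E(x)|^2$ in cases (i), (ii), and the same with $K_\beta$, $E_\beta$ in cases (iii), (iv). Thus in all cases
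\begin{equation}\label{weight}
\lambda(\xi)=\frac{2\pi}{\theta'(\xi)\,|E(\xi)|^2}>0 .
\end{equation}

\begin{lemma}\label{quad}
Let $F$ be real entire with $\tau(F)\le2\tau(E)$.
\begin{enumerate}
\item[(a)] If $F\ge0$ on $\R$, then $M_E(F)\ge\sum_{\xi\in\ZZ}\lambda(\xi)F(\xi)$.
\item[(b)] If $|F(x)|\ll S(x)^2x^{-4}$ for large real $|x|$, then $M_E(F)=\sum_{\xi\in\ZZ}\lambda(\xi)F(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $h=F/E^2$ is integrable. In (a) there is otherwise nothing to prove, and in (b) it follows from \eqref{Theta} that, for some $X>0$,
\begin{equation}\label{tail}
|h(x)|\ll|1-\Theta(x)|^2\,x^{-2}\qquad(|x|\ge X).
\end{equation}
For $n\ge1$ we have $F|E|^{-2}\Theta^n=\epsilon\,h\,(\ell^*/\ell)\,\Theta^{n-1}$ on $\R$, and this has integral zero by Lemma \ref{hardy}. Therefore, for $0<r<1$,
\begin{equation}\label{poisson}
M_E(F)=\int_{-\infty}^\infty\frac{F\,\Pi_r}{|E|^2}\,\dx,\qquad\text{where}\quad\Pi_r=1+2\,\re\sum_{n\ge1}r^n\Theta^n=\frac{1-r^2}{(1-r)^2+r|1-\Theta|^2}.
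\end{equation}
Let $\eta:\R\to[0,1]$ be continuous with compact support. In the variable $t=\theta(x)$, the function $\Pi_r$ is the $2\pi$-periodic Poisson kernel. So this substitution and \eqref{weight} give
\begin{equation*}
\lim_{r\to1}\int_{-\infty}^\infty\frac{\eta F\,\Pi_r}{|E|^2}\,\dx=\sum_{\xi\in\ZZ}\lambda(\xi)\,\eta(\xi)F(\xi).
\end{equation*}
In (a) the remaining part of the integral in \eqref{poisson} is nonnegative, and we let $\eta$ increase to $1$. In (b) take $\eta=1$ on $[-X,X]$. By \eqref{tail}, $F$ vanishes at the points of $\ZZ$ outside this interval, and the remaining part of the integral tends to $0$ because $|1-\Theta|^2\,\Pi_r\le(1-r^2)/r$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Existence and optimality}
Let $R^\pm$ be given by Proposition \ref{construct}. By \eqref{growth} they have exponential type at most $2\tau(E)$. By Lemma \ref{quad}(b) and \eqref{interp}, the numbers $M_E(R^\pm)$ are the two finite sums in the theorem.

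Any majorant $R$ is nonnegative and satisfies $R\ge R^+$ on $\ZZ$. So Lemma \ref{quad}(a) gives
\begin{equation*}
M_E(R)\ge\sum_{\ZZ}\lambda R\ge\sum_{\ZZ}\lambda R^+=M_E(R^+).
\end{equation*}
Any minorant $R$ satisfies $R^+-R\ge0$ on $\R$ and $R\le R^-$ on $\ZZ$. So
\begin{equation*}
M_E(R^+)-M_E(R)\ge\sum_{\ZZ}\lambda\,(R^+-R)\ge\sum_{\ZZ}\lambda\,(R^+-R^-)=M_E(R^+)-M_E(R^-).
\end{equation*}
Thus $R^\pm$ are extremal. Since $\lambda>0$, equality forces $R=R^+$, respectively $R=R^-$, on $\ZZ$.

\subsubsection{Uniqueness}
Assume case (iii) or (iv), and let $D$ be the difference of two extremal majorants or of two extremal minorants. Then $h=D/E^2$ is integrable, $M_E(D)=0$, and $D=0$ on $\ZZ$. Both functions have a local extremum at each point of $\ZZ\setminus\{\pm\beta\}$, so $D'$ vanishes there too. Hence
\begin{equation*}
H(z):=\frac{(z^2-\beta^2)D(z)}{S(z)^2}=-4\epsilon\,\frac{z^2-\beta^2}{(\gamma_\beta-iz)^2}\cdot\frac{h(z)}{(1-\Theta(z))^2}
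\end{equation*}
is real entire. Harnack's inequality for the positive harmonic function $\re(1-\Theta)$ gives $|1-\Theta(iy)|\gg1/y$ for $y\ge1$. By Lemma \ref{hardy}, $H$ is therefore of bounded type in $\C^+$ and $H(\pm iy)=o(y)$. By (F1), $H$ has exponential type zero. The same is then true of $(H(z)-H(0))/z$, which tends to $0$ at both ends of the imaginary axis and so vanishes by the Phragm\'en--Lindel\"of principle. Thus $H$ is a constant $c$.

Suppose that $c\ne0$. On $\R$ we have $S^2/|E|^2=\frac12(x^2+\gamma_\beta^2)\,\re(1-\Theta)$ by \eqref{Theta}, and hence
\begin{equation*}
0=\frac2c\,M_E(D)=\int_{-\infty}^\infty\re(1-\Theta(x))\,\dx+(\beta^2+\gamma_\beta^2)\,\re\int_{-\infty}^\infty\frac{1-\Theta(x)}{x^2-\beta^2}\,\dx .
\end{equation*}
Since $\Theta(\pm\beta)=1$, the last integrand is analytic on $\ov{\C^+}$, and it is $O(|z|^{-2})$ there. Its integral is zero by Cauchy's theorem. The first integral lies in $(0,\infty]$, a contradiction. So $D=0$. \qed

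\subsection{Proof of Corollary \ref{twodelta}}
The weight $\lambda$ is even, so Lemma \ref{quad}(a) gives $\varDelta_E(\beta)\ge2\lambda(\beta)=\varLambda_E^+(\beta)-\varLambda_E^-(\beta)$. The function $R^+-R^-$ attains this bound. It remains to compute $\lambda(\beta)$. We have $K(\beta,-\beta)=A(\beta)B(\beta)/\pi\beta$, which vanishes in cases (i) and (ii). In the other cases the factor $\ell^*/\ell$ adds $2\gamma_\beta/(x^2+\gamma_\beta^2)$ to $\theta'(x)$, and $\gamma_\beta/\beta=|B(\beta)/A(\beta)|^{\pm1}$. So \eqref{weight} gives
\begin{equation*}
\frac1{\lambda(\beta)}=K(\beta,\beta)+\frac{\gamma_\beta\,\big(A(\beta)^2+B(\beta)^2\big)}{\pi(\beta^2+\gamma_\beta^2)}=K(\beta,\beta)+\frac{|A(\beta)B(\beta)|}{\pi\beta},
\end{equation*}
as required. \qed

\section{The pair correlation measure}\label{Sec4}

\subsection{Proof of Theorem \ref{pc}}

\subsubsection{The properties of $E$}
Write $s=\pi z$. The function $\varphi$ is even and real entire with $\varphi(0)=2q$, and $A=\cos s+\kappa\varphi$, $B=s\varphi$. This gives (P3). With $\nu_n=(n-\frac12)\pi$, the partial fraction expansion of the tangent yields
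\begin{equation*}
\frac{B}{\cos s}=\frac{s\,(s\tan s-q)}{s^2-\frac12}=\sum_{n\ge1}\frac{\nu_n^2}{\nu_n^2-\frac12}\left(\frac1{\nu_n-s}-\frac1{\nu_n+s}\right),
\end{equation*}
which has positive imaginary part on $\C^+$. Hence $A/B=(\cos s)/B+\kappa/s$ has negative imaginary part there, and so $|A+iB|<|A-iB|$. This is the Hermite-Biehler inequality. Since $A(0)>0$, a real zero of $E$ would be a common zero of $\varphi$ and $\cos s$, and there is none. This gives (P2).

Now put $p=i\pi z$, so that the operation $*$ sends $p$ to $-p$. Using $\kappa q+\frac12=\kappa$, we can rewrite \eqref{Epc} as
\begin{equation}\label{LV}
(2p^2+1)E=e^{p}L+e^{-p}V,\qquad L=\kappa+(\kappa-q)p,\qquad V=\kappa-(\kappa+q)p+2p^2 .
\end{equation}
On $\ov{\C^+}$ we have $|e^p|\le1$, and so $e^pE\to1$ as $|z|\to\infty$ there. This gives (P1) and $\tau(E)=v(E)=\pi$. It also shows that $|E|$ is bounded above and away from zero on $\R$, so $R^\pm$ are admissible.

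\subsubsection{The identity $M=M_E$}
Near the origin $E=2\kappa-2qp+O(p^2)$, so $e^pE=2L+O(p^2)$. Hence
\begin{equation*}
U=\frac{2L-e^pE}{4p^2}
\end{equation*}
is entire, and it is bounded on $\ov{\C^+}$. The density of $\mu$ is
\begin{equation*}
m=\frac{2p^2+1}{2p^2}-\frac{e^{2p}+e^{-2p}}{4p^2},
\end{equation*}
and $VV^*-LL^*=4p^4+4\kappa(1-q)p^2=2p^2(2p^2+1)$. Using \eqref{LV} twice, we find
\begin{align*}
mEE^*-e^pUE^*-e^{-p}U^*E&=\frac{(2p^2+1)EE^*-e^pLE^*-e^{-p}L^*E}{2p^2}\\
&=\frac{e^{-p}(VE^*-L^*E)}{2p^2}=\frac{VV^*-LL^*}{2p^2(2p^2+1)}=1 .
\end{align*}
On $\R$ this says that $m-|E|^{-2}=2\,\re(e^pU/E)$. If $R$ is admissible and real entire, Lemma \ref{hardy} with $\psi=e^pEU$ gives
\begin{equation*}
M(R)-M_E(R)=2\,\re\int_{-\infty}^\infty\frac{R}{E^2}\,\psi\,\dx=0 .
\end{equation*}
The general case follows by linearity, and the optimality of $R^\pm$ for $M$ follows from Theorem \ref{main}. \qed

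\smallskip

\noindent{\sc Remark.} For this $E$ we have $1/K(0,0)=(1-q)/2q=2^{-1/2}\cot(2^{-1/2})-\frac12$. This is the Montgomery--Taylor constant, in agreement with \cite{CCLM}.

\subsection{Proof of Corollary \ref{zeta}}
We argue as in \cite{G, CCLM}. Insert $R^\pm$ in \eqref{Mont}. By Theorems \ref{main} and \ref{pc}, the right-hand side is $R^\pm(0)+\varLambda_E^\pm(\beta)$. The terms with $\gamma=\gamma'$ contribute $R^\pm(0)N^*(T)$ to the sum. For $R^+$ this is at least $R^+(0)N(T)$, and the other terms contribute at least $(2+o(1))N(T,\beta)$. For $R^-$ it is $(R^-(0)+o(1))N(T)$ by hypothesis, and the other terms contribute at most $2N(T,\beta)$. Both bounds follow. \qed

\end{document}
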